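\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\SPo}{\#\mathrm{P}_1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GCD}{GCD}

\begin{document}

\title[Circulant matrices and the dimer problem]
{Circulant matrices with boundedly many lines and the dimer problem}
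\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The permanent of a circulant matrix with three non-zero lines can be computed in polynomial time. We prove that, for every sufficiently large fixed $r$, the permanent of symmetric circulant $(0,1)$-matrices with exactly $r$ lines is complete for Valiant's class $\SPo$. It follows that the dimer problem on the cubic lattice $\ZZ^k$, with skew periodic boundary conditions, is $\SPo$-complete in every sufficiently large fixed dimension $k$.
\end{abstract}

\maketitle

\section{Introduction}

A circulant matrix of order $d$ is a matrix of the form $(x_{j-i})$, where $i$ and $j$ run through the residues modulo $d$. It has \emph{$r$ lines} if exactly $r$ of the $x_i$ are non-zero. Permanents of such matrices count permutations with restricted displacements, as well as dimer coverings of periodic lattices. For arbitrary $(0,1)$-matrices the permanent is $\SP$-complete \cite{V1}. A circulant $(0,1)$-matrix with $r$ lines, however, is described by just $r+1$ integers, and it has long been asked whether so much structure leads to an efficient formula (see \cite{BCCR}, \cite{CR}).

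There are positive answers of two kinds. If the positions of the lines are fixed and $d$ grows, the permanents satisfy a linear recurrence. This is due to Minc \cite{Mi}, and it was extended by Golin, Leung and Wang \cite{GLW} to positions that are fixed linear functions of $d$. If the positions are arbitrary, the case $r=3$ is well understood. Codenotti and Resta \cite{CR} wrote the permanent as a combination of four determinants. De Poi, Mezzetti, Micha{\l}ek, Mir\'o-Roig and Nevo \cite{DMMMN}, building on Loehr, Warrington and Wilf \cite{LWW}, considered lines in positions $0,a,b$ with $\GCD(a,b,d)=1$. They showed that the permanent and the determinant then have the same coefficients up to sign, and they deduced a polynomial time algorithm. They also observed that this coincidence of coefficients breaks down for $r\ge4$. This leaves open whether, for each fixed $r$, some other method computes the permanent in time polynomial in $d$.

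Theorem \ref{main} answers this question in the negative, under the weakest possible assumption. The relevant class is $\SPo$, the class of counting problems with unary input introduced by Valiant \cite{V2}. We prove that, \emph{for every sufficiently large fixed $r$, the permanent of symmetric circulant $(0,1)$-matrices with $r$ lines is $\SPo$-complete}. So it has a polynomial time algorithm if and only if every problem in $\SPo$ has one.

We obtain the same conclusion for:
\begin{itemize}
\item the number of permutations of a five-dimensional discrete torus whose displacements lie in one fixed finite set (Theorem \ref{fixed});
\item the number of dimer coverings of $\ZZ^k/\Gamma$, where the dimension $k$ is large and fixed, and the only input is the lattice of periods $\Gamma$ (Theorem \ref{dimer}).
\end{itemize}
The threshold on $r$ and $k$ given by our proof is enormous. In particular we do not settle the case $r=4$, recently recorded as open in \cite{An}, nor the case $k=3$.

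The hardness results for dimers known to us, such as \cite{Je} and \cite{PY}, take as input an arbitrary graph or region, whose shape encodes the computation. For complete lattices this is not possible; see \cite[\S1.4]{Pa} for dimers, and \cite{LOT} for Welsh's question whether counting self-avoiding walks is $\SPo$-complete. Translation invariant problems are known to be hard when one is free to choose an alphabet and local rules. The closest results of this kind are those of Gottesman and Irani \cite{GI} and of Jeandel and Vanier \cite{JV} on periodic tilings. Our task is to impose such rules by means of a permanent in which all rows look alike and all weights are $0$ or $1$.

This is done in two steps. First we construct a circulant matrix with bounded integer entries whose permanent, to leading $p$-adic order, counts tilings. This yields the number of tilings only modulo one fixed prime $p$. The usual remedy is to vary the weights and interpolate, but bounded weights take only finitely many values. In the second step we vary instead one period $m$ of the torus, and we extrapolate $p$-adically to $m=0$. This recovers the exact number.

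The paper is organized as follows. Section \ref{sec:circ} states the main theorems and shows that circulant permanents count certain height functions. Its core is Subsection \ref{structure}, which determines the permutations that survive to leading order. In Section \ref{sec:comp} we encode Turing machines by height functions and complete the proofs. Section \ref{sec:dimer} contains the application to dimers.

\begin{notation}
We write $\ZZ/n$ for the cyclic group of order $n$, and $\ZZ_p$ for the ring of $p$-adic integers. The submatrix of $A$ with rows $X$ and columns $Y$ is $A[X,Y]$, and the empty matrix has permanent $1$. The coefficient of $y^\alpha z^\beta$ in a polynomial $\Phi$ is $[\Phi]_{\alpha,\beta}$, and $\alpha!=\prod_\mu\alpha_\mu!$.
\end{notation}

\section{Circulant matrices with boundedly many lines}\label{sec:circ}

It is convenient to work over arbitrary finite abelian groups.

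\begin{defn}
Let $G$ be a finite abelian group and $w$ a function on $G$. The matrix $\Circ(G,w):=(w(g'-g))_{g,g'\in G}$ is called \emph{$G$-circulant}. If $w$ is a finitely supported function on a group that projects onto $G$, we define $\Circ(G,w)$ by first summing $w$ over the fibres of the projection. If $w$ is the indicator function of a set $S$, we write $\Circ(G,S)$.
\end{defn}

\begin{defn}
A function $f\colon\NN\to\NN$ belongs to $\SPo$ if $f(n)$ is the number of accepting paths of a nondeterministic polynomial time Turing machine on the input $1^n$. A fixed number of unary arguments may be merged into one by a polynomial pairing function. A function in $\SPo$ is \emph{$\SPo$-complete} if, using it as an oracle, every function in $\SPo$ can be computed in time polynomial in $n$.
\end{defn}

Complete functions exist; see \cite{V2}, and \cite[Lemma 3.8]{BVGS} for a detailed proof.

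\begin{question}\label{question}
Fix $r$. Can $\per\Circ(\ZZ/d,S)$ be computed in time polynomial in $d$, for all $S\subset\ZZ/d$ with $\abs S=r$?
\end{question}

The problem belongs to $\SPo$: the input consists of $r+1$ integers not exceeding $d$, and a machine can guess one line in each row and check that the result is a permutation.

\begin{theorem}\label{main}
There is an integer $r_0$ such that, for every fixed $r\ge r_0$, computing $\per\Circ(\ZZ/d,S)$ for $S\subset \ZZ/d$ with $\abs S=r$ is $\SPo$-complete. This remains true if $d$ is required to be odd and $S=-S$.
\end{theorem}

By the Chinese remainder theorem, this is a consequence of the following more precise statement, in which a single set of displacements serves for all inputs.

\begin{theorem}\label{fixed}
For every sufficiently large $r$ there is a set $S=-S\subset\ZZ^5$ with $\abs S=r$ such that
\[
(n_1,\dotsc,n_5)\longmapsto\per\Circ(\ZZ/n_1\times\dotsb\times\ZZ/n_5,\,S)
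\]
is $\SPo$-complete. This remains true if the $n_i$ are required to be odd, pairwise coprime, and such that $S$ injects into the quotient.
\end{theorem}

\begin{remark}
A positive answer to Question \ref{question} for one $r\ge r_0$ would put all unary languages of $\mathrm{NP}$ in $\mathrm P$. By padding, deterministic and nondeterministic exponential time would then coincide. One cannot expect to replace $\SPo$ by $\SP$: there are only polynomially many instances of order at most $d$, so $\mathrm{NP}$-hardness would imply $\mathrm{NP}\subset\mathrm{P/poly}$. Nor can one expect hardness of approximation, in view of \cite{JSV}.
\end{remark}

\subsection{Notation}
Fix $h\ge1$, let $I:=\{\pm1,\pm3,\dotsc,\pm(2h-1)\}$, and let $I^+$ be the set of positive elements of $I$. The indices $\pm1$ are called \emph{vertical}, and the others \emph{horizontal}.

\begin{defn}\label{def:height}
A \emph{height system} consists of a prime $q>8h$ and of sets $D_i\subset\ZZ/q$, $i\in I$, with $D_{-i}=-D_i$ and $D_{1}=\{0\}$. Let $L$ be a finite abelian group with given elements $e_i=-e_{-i}$, for $i$ horizontal. A \emph{height function} on $L$ is a map $\ph\colon L\to\ZZ/q$ such that $\ph(x+e_i)-\ph(x)\in D_i$ for all $x\in L$ and all horizontal $i$.
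\end{defn}

Our matrices will be assembled from copies of one finite piece.

\begin{defn}
A \emph{cell} over a commutative ring $R$ consists of a finite set $\Lambda$, a matrix $A_0\in R^{\Lambda\times\Lambda}$ and a finite set $\cM$ of \emph{channels}. Each channel $\mu$ has a \emph{type} $i(\mu)\in I$ and two column vectors $u_\mu,v_\mu\in R^\Lambda$. For $i\in I$ we put
\[
A_i:=\sum_{i(\mu)=i}u_\mu v_\mu\tp .
\]
The \emph{cell polynomial}, in variables $y_\mu,z_\mu$, is
\[
\Phi:=\sum_{\substack{X,Y\subset\Lambda\\ \abs X=\abs Y}}\per A_0[\Lambda\setminus X,\Lambda\setminus Y]
\prod_{\lambda\in X}\Big(\sum_\mu u_\mu(\lambda)y_\mu\Big)\prod_{\lambda\in Y}\Big(\sum_\mu v_\mu(\lambda)z_\mu\Big).
\]
\end{defn}

Let $H$ be a finite abelian group with given elements $e_i$, $i\in I$, and put $e_0=0$. We denote by $A_H$ the matrix indexed by $\Lambda\times H$ with entries
\[
A_H[(\lambda,x),(\lambda',x')]:=\sum_{i\in I\cup\{0\},\ x'=x+e_i}A_i[\lambda,\lambda'].
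\]
The next lemma is a form of the usual expansion of permanents of low rank matrices (cf.~\cite{Ba}).

\begin{lemma}\label{lem:expand}
We have
\[
\per A_H=\sum_{\alpha\colon H\to\NN^{\cM}}\ \prod_{x\in H}\alpha(x)!\,[\Phi]_{\alpha(x),\beta(x)},
\quad\text{where }\beta_\mu(x):=\alpha_\mu(x-e_{i(\mu)}).
\]
\end{lemma}

\begin{proof}
Split every entry of $A_H$ into its summands $A_0[\lambda,\lambda']$ and $u_\mu(\lambda)v_\mu(\lambda')$, and label them by $0$ and $\mu$ respectively. Each term of the expanded permanent gives a label to every row and every column. Fix these labels, and let $\alpha_\mu(x)$ be the number of rows in $\Lambda\times\{x\}$ with label $\mu$. These rows are matched to the columns with label $\mu$ in $\Lambda\times\{x+e_{i(\mu)}\}$. This can be done in $\alpha_\mu(x)!$ ways, all of the same weight. The rows and columns with label $0$ in $\Lambda\times\{x\}$ contribute a subpermanent of $A_0$. For fixed $\alpha$, the sum over the labellings of the rows and columns in $\Lambda\times\{x\}$ is therefore $\alpha(x)!\,[\Phi]_{\alpha(x),\beta(x)}$.
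\end{proof}

\subsection{Structure of permutations in a cell}\label{structure}
In the rest of this section we fix a height system. As channels we take the triples
\[
\mu=(i,\ph,\ph'),\qquad i\in I,\quad \ph,\ph'\in\ZZ/q,\quad \ph'-\ph\in D_i,
\]
with $i(\mu)=i$. Such a channel is meant to lead from a cell of height $\ph$ to a cell of height $\ph'$. Put
\[
W_{i,\ph}:=\Big(\sum_{s\in D_i}y_{(i,\ph,\ph+s)}\Big)\Big(\sum_{s\in D_i}z_{(i,\ph-s,\ph)}\Big),\qquad
\Psi:=\sum_{\ph\in\ZZ/q}\ \prod_{i\in I^+}(W_{i,\ph}+W_{-i,\ph}).
\]
We shall construct a circulant cell whose polynomial has leading term proportional to $\Psi$.

Choose a prime $N>2(q^2+h)$ and let $J$ be the $N\times N$ matrix of ones. The polynomial
\[
\per(J+t\,\Id)=\sum_{k=0}^N\frac{N!}{k!}\,t^k
\]
is irreducible over $\QQ$, by Eisenstein's criterion at $N$. From now on $t$ is one of its roots and $C:=J+t\,\Id$, so that $\per C=0$. Let $C^\sharp[j,j']$ be the permanent of $C$ with column $j$ and row $j'$ deleted. The diagonal entries of $C^\sharp$ are all equal to one monic integer polynomial in $t$ of degree $N-1$, and the other entries to one of degree $N-2$. Since $t$ has degree $N$ over $\QQ$, we get
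\[
C^\sharp=\theta\,\Id+\theta'J\qquad\text{with }\theta\ne0 .
\]
Let $\zeta$ be a primitive $N$-th root of unity. For $c\in\ZZ/N$ let $\chi_c:=(\zeta^{cj})_{j\in\ZZ/N}$ and $\Pi_c:=N^{-1}\chi_c\chi_{-c}\tp$. Then $\Pi_c\tp=\Pi_{-c}$, and
\begin{equation}\label{eq:proj}
\Pi_c\chi_c=\chi_c,\qquad \Pi_c\chi_{c'}=0\ \ (c'\neq c),\qquad C^\sharp\chi_c=\theta\chi_c\ \ (c\ne0).
\end{equation}

We choose $2(q^2+h)$ distinct non-zero elements of $\ZZ/N$, called \emph{colours}. They are a pair $\pm c_\xi$ for each complex number $\xi$ with $\xi^{q^2}=1$, and an element $c(i)$ for each $i\in I$, with $c(-i)=-c(i)$. Put
\[
\ell:=q-2h,\qquad M:=24h^2 .
\]
Let $\eps,\delta$ be indeterminates, and let $P$ be the permutation matrix indexed by $\ZZ/q$ with $P[k,k+1]=1$. We attach a matrix $B_c$ to every colour $c$:
\[
B_{c_\xi}:=\xi P^2+\xi^{1-\ell}P^{2-2\ell},\qquad B_{-c_\xi}:=B_{c_\xi}\tp,\qquad B_{c(i)}:=\delta^{M-3i^2}P^{2i}.
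\]
Let $\mathbf 1_k$, $k\in\ZZ/q$, be the standard basis vectors. Our cell is given by
\begin{gather*}
\Lambda:=\ZZ/q\times\ZZ/N,\qquad A_0:=\Id\otimes C+\eps\sum_cB_c\otimes\Pi_c,\\
u_{(i,\ph,\ph')}:=\frac{\eps\,\delta^{M+i^2}}{N}\,\mathbf 1_{\ph+i}\otimes\chi_{c(i)},\qquad
v_{(i,\ph,\ph')}:=\mathbf 1_{\ph'-i}\otimes\chi_{-c(i)} .
\end{gather*}
For $i\in I$ we obtain $A_i=\eps\,\delta^{M+i^2}\sum_{s\in D_i}P^{s-2i}\otimes\Pi_{c(i)}$. Hence, for all $i\in I\cup\{0\}$, the matrix $A_i$ is $\Lambda$-circulant and $A_{-i}=A_i\tp$. Since the colours are non-zero, all row sums of $A_0+\sum_{i\in I}A_i$ are equal to $N+t\neq0$.

\begin{defn}
A \emph{coloured cover} is a partition of $\ZZ/q$ into directed cycles and directed paths, where a path may be a single vertex, together with the following data. Each cycle has a colour. Each path has a colour of the form $c(i)$ and two channels of type $i$: an \emph{entrance} $\mu'=(i,\cdot,\ph')$ such that $\ph'-i$ is its first vertex, and an \emph{exit} $\mu=(i,\ph,\cdot)$ such that $\ph+i$ is its last vertex. The \emph{weight} of the cover is the product of a factor $B_c[k,k']$ for each arc $k\to k'$ of colour $c$, and a factor $\delta^{M+i^2}y_\mu z_{\mu'}$ for each path.
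\end{defn}

\begin{lemma}\label{lem:colour}
Let $\Xi$ be the sum of the weights of all coloured covers. Then
\[
\Phi\equiv\eps^q\theta^q\,\Xi\pmod{\eps^{q+1}}.
\]
\end{lemma}

\begin{proof}
Expand $\Phi$, splitting each entry of $A_0$ into its part from $\Id\otimes C$ and its part divisible by $\eps$. In a term of this expansion, call a row or column \emph{plain} if it is used by an entry of $\Id\otimes C$, and \emph{special} otherwise. In particular the rows in $X$ and the columns in $Y$ are special. Every special row carries exactly one factor $\eps$.

Each fibre $\{k\}\times\ZZ/N$ has as many plain rows as plain columns, and summing over the ways of matching them gives a subpermanent of $C$. If a fibre has no special row, this factor is $\per C=0$. So $\eps^q$ divides $\Phi$. The coefficient of $\eps^q$ comes from the terms in which every fibre has exactly one special column $j$ and one special row $j'$, and the plain part of that fibre then contributes $C^\sharp[j,j']$.

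Draw an arc $k\to k'$ when the special row of the fibre $k$ is matched to the special column of the fibre $k'$. This partitions $\ZZ/q$ into cycles and paths, where the paths start in fibres meeting $Y$ and end in fibres meeting $X$. Fix this partition, put $F_{k,k'}:=\sum_cB_c[k,k']\Pi_c$, and sum over all the indices $j,j'$. By \eqref{eq:proj}, a cycle $(k_1,\dotsc,k_g)$ contributes
\[
\tr\big(C^\sharp F_{k_1,k_2}\dotsm C^\sharp F_{k_g,k_1}\big)=\theta^g\sum_cB_c[k_1,k_2]\dotsm B_c[k_g,k_1].
\]
Now consider a path $(k_1,\dotsc,k_g)$. Choose a channel $\mu'$ of type $i'$ with $v_{\mu'}$ supported on the fibre $k_1$, and a channel $\mu$ of type $i$ with $u_\mu$ supported on the fibre $k_g$. The contribution is $\delta^{M+i^2}y_\mu z_{\mu'}$ times
\[
N^{-1}\chi_{-c(i')}\tp\,C^\sharp F_{k_1,k_2}C^\sharp\dotsm F_{k_{g-1},k_g}C^\sharp\,\chi_{c(i)} .
\]
By \eqref{eq:proj}, this is $0$ if $i'\ne i$, and $\theta^gB_{c(i)}[k_1,k_2]\dotsm B_{c(i)}[k_{g-1},k_g]$ if $i'=i$. Multiplying the contributions proves the lemma.
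\end{proof}

\begin{remark}
Here the permanent differs from the determinant. The adjugate of a singular matrix has rank at most one, so for determinants at most one colour would survive. By contrast, $C^\sharp$ has rank at least $N-1$ although $\per C=0$.
\end{remark}

\begin{lemma}\label{lem:ground}
Let $\nu_0:=\sum_{k\in I}(M-k^2)$. Then $\Xi\equiv 2q^2\delta^{\nu_0}\Psi\pmod{\delta^{\nu_0+1}}$.
\end{lemma}

\begin{proof}
\textbf{First} we sum over the colours $c_\xi$ on a given directed cycle. All its steps must be $2$ or $2-2\ell$, and these two residues are distinct modulo $q$. If there are $n_1$ steps of the first kind and $n_2$ of the second, the sum is $\sum_\xi\xi^{n_1-(\ell-1)n_2}$. The exponent has absolute value less than $q^2$. So the sum is $q^2$ if $n_1=(\ell-1)n_2$, and $0$ otherwise. In the former case the length of the cycle is $\ell n_2\le q<2\ell$, whence $n_2=1$. The cycle then runs through an arithmetic progression with difference $2$ and $\ell$ terms. Such a progression is the complement of $\ph+I$ for a unique $\ph\in\ZZ/q$; we call it a \emph{block}.

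The colours $-c_\xi$ give the same cycles with the opposite orientation. Hence, in computing $\Xi$, we may replace all cycles of colours $\pm c_\xi$ by blocks of weight $2q^2$. As $2\ell>q$, a cover contains at most one block.

\textbf{Case I:} there is no block. Every vertex then contributes at least $M-3(2h-1)^2>M/2$ to the exponent of $\delta$. So this exponent exceeds $qM/2>2hM>\nu_0$.

\textbf{Case II:} there is one block, with complement $\ph+I$. A cycle of colour $c(i)$ and non-zero weight has length $q$, so $\ph+I$ is covered by paths. Let $\ph+k_1,\dotsc,\ph+k_g$, with $k_j\in I$, be a path of colour $c(i)$ and non-zero weight. Since $q>8h$, the congruences $k_{j+1}-k_j\equiv2i\pmod q$ are equalities of integers. If $\bar k$ is the mean of the $k_j$, it follows that $\sum_jk_j^2=g\bar k^2+i^2g(g^2-1)/3$. The exponent of $\delta$ in the weight of the path is therefore
\[
(g-1)(M-3i^2)+M+i^2=\sum_{j=1}^g(M-k_j^2)+g\bar k^2+i^2\Big(\frac{g(g^2-1)}3-3g+4\Big).
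\]
The last bracket takes the values $1,0,3$ for $g=1,2,3$, and it is positive for $g\ge4$. Summing over the paths, we see that the exponent of $\delta$ in the weight of the cover is at least $\nu_0$. Equality holds exactly when every path has $g=2$ and $\bar k=0$, that is, when every path of colour $c(i)$ is $\ph-i\to\ph+i$.

In such a cover, for each $i\in I^+$, the pair $\{\ph-i,\ph+i\}$ is a path of colour $c(i)$ or $c(-i)$. Summing over its entrance and exit gives $W_{i,\ph}$ or $W_{-i,\ph}$ respectively. So the coefficient of $\delta^{\nu_0}$ is $2q^2\Psi$.
\end{proof}

The entries of this cell involve algebraic numbers and two indeterminates. We now replace them by non-negative integers.

\begin{lemma}\label{lem:integer}
There are infinitely many primes $p\nmid 10qN$ with the following property. For every sufficiently large integer $r$ prime to $p$ there is a cell over $\ZZ_p$, on the set $\Lambda$ and with some additional channels, such that:
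\begin{enumerate}
\item the matrices $A_i$, $i\in I\cup\{0\}$, are $\Lambda$-circulant with entries in $\NN$, they satisfy $A_{-i}=A_i\tp$, and their sum has all row sums equal to $r$;
\item $\Phi\equiv p^\nu\gamma\,\Psi\pmod{p^{\nu+1}}$ for some integers $\nu\geq0$ and $\gamma$ with $p\nmid\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Cassels' embedding theorem \cite{Ca}: given a finitely generated field of characteristic zero and finitely many non-zero elements of it, there are infinitely many primes $p$ for which the field embeds in $\QQ_p$ in such a way that these elements become units of $\ZZ_p$. We apply it to the field generated by $t$, $\zeta$ and the $\xi$, and to the elements $2,5,q,N,t,\theta,N+t$.

Substitute $\delta=p$ and $\eps=p^{\nu_0+1}$. We get a cell over $\ZZ_p$ which, by Lemmas \ref{lem:colour} and \ref{lem:ground}, satisfies (2) with $\nu=q(\nu_0+1)+\nu_0$. Next multiply $A_0$ and all the $u_\mu$ by the unit $r/(N+t)$. This multiplies $\Phi$ by the $\abs\Lambda$-th power of that unit, so (2) still holds, and the row sums become $r$.

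Let $A_i'$ be obtained from $A_i$ by replacing each entry by its least non-negative residue modulo $p^{2\nu+2}$. These matrices are $\Lambda$-circulant, and $A'_{-i}$ is the transpose of $A'_i$. The common row sum $r^*$ of $\sum_iA'_i$ is congruent to $r$ modulo $p^{2\nu+2}$, and it is bounded independently of $r$. For $r\geq r^*$ we add $(r-r^*)\Id$ to $A_0'$. Now the $A_i'$ satisfy (1), and $A_i'=A_i+p^{2\nu+2}E_i$ for some matrices $E_i$ over $\ZZ_p$.

Finally, replace $A_0$ by $A_0'$. For each $i\in I$ and $\lambda\in\Lambda$ add a channel of type $i$, whose vectors $u$ and $v$ are the columns of index $\lambda$ of $p^{\nu+1}E_i$ and of $p^{\nu+1}\Id$. The matrices of the new cell are the $A_i'$. The new vectors and the change in $A_0$ are divisible by $p^{\nu+1}$, so $\Phi$ is unchanged modulo $p^{\nu+1}$.
\end{proof}

\subsection{Counting height functions}
Fix a cell as in Lemma \ref{lem:integer} and a group $L$ as in Definition \ref{def:height}. Let $\eta(L)$ be the number of height functions on $L$. In the group $L\times\ZZ/m$ we use the given elements $e_i\in L$ for $i$ horizontal, and $e_{\pm1}:=(0,\pm1)$. We put
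\[
\gamma_L:=\gamma^{\abs L}\prod_{i\in I^+\setminus\{1\}}2^{[L:\langle e_i\rangle]},
\]
an integer prime to $p$.

\begin{lemma}\label{lem:transfer}
There is a square matrix $T$ over $\ZZ_p$ such that, for all $m\ge3$,
\[
\per A_{L\times\ZZ/m}=(p^{\nu\abs L}\gamma_L)^m\,\tr T^m,
\]
and $T$ is congruent modulo $p$ to a diagonal $(0,1)$-matrix with exactly $2^{\abs L}\eta(L)$ ones.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:expand}, in which only values $\alpha_\mu\le\abs\Lambda$ matter. For $j\in\ZZ/m$, let the \emph{state} $\omega_j$ be the list, for $x\in L$, of the numbers
\[
\alpha_\mu(x,j)=\beta_\mu(x,j+1)\ \text{ if }i(\mu)=1,\qquad
\beta_\mu(x,j)=\alpha_\mu(x,j+1)\ \text{ if }i(\mu)=-1 .
\]
The factors that belong to the layer $L\times\{j\}$ depend only on $\omega_{j-1}$, on $\omega_j$, and on the numbers $\alpha_\mu(x,j)$ with $\mu$ of horizontal type. Summing over the latter, we define
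\[
T[\omega_{j-1},\omega_j]:=\gamma_L^{-1}\sum\ \prod_{x\in L}\alpha(x,j)!\;p^{-\nu}[\Phi]_{\alpha(x,j),\beta(x,j)} .
\]
This matrix depends neither on $j$ nor on $m$, and it satisfies the trace formula. Its entries lie in $\ZZ_p$ by Lemma \ref{lem:integer}(2).

Modulo $p$ we may replace $p^{-\nu}\Phi$ by $\gamma\Psi$. The monomials of $\Psi$ are squarefree and have coefficient $1$. Choosing one at each $x\in L$ amounts to choosing a height $\ph(x)$ and, for each $i\in I^+$, a sign $\sigma_i(x)$, an exit $(\sigma_i(x)i,\ph(x),\cdot)$ and an entrance $(\sigma_i(x)i,\cdot,\ph(x))$.

Let $i\in I^+$ be horizontal. The exits of type $i$ at $x$ must be the entrances of type $i$ at $x+e_i$, and the exits of type $-i$ at $x+e_i$ must be the entrances of type $-i$ at $x$. This says that $\sigma_i(x)=\sigma_i(x+e_i)$, and that the channel used is $(i,\ph(x),\ph(x+e_i))$ or $(-i,\ph(x+e_i),\ph(x))$, according to the sign. In both cases the channel exists if and only if $\ph(x+e_i)-\ph(x)\in D_i$. So $\ph$ must be a height function, and then there are exactly $2^{[L:\langle e_i\rangle]}$ choices for the index $i$.

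As $D_1=\{0\}$, the vertical exit and the vertical entrance at $x$ are both $(\sigma_1(x),\ph(x),\ph(x))$. Hence $\omega_{j-1}=\omega_j$, and this state records precisely the pair $(\ph,\sigma_1)$. Thus $T[\omega,\omega]\equiv1$ for the $2^{\abs L}\eta(L)$ states $\omega$ of this form, and all other entries of $T$ vanish modulo $p$.
\end{proof}

One trace determines the number of ones only modulo $p$. The next lemma shows that $K$ traces determine it modulo $p^K$, however large the matrix is. As in Skolem's method for linear recurrences, we regard the exponent as a $p$-adic variable.

\begin{lemma}\label{lem:padic}
Let $T$ be a square matrix over $\ZZ_p$, congruent modulo $p$ to a diagonal $(0,1)$-matrix with $\rho$ ones. Let $K,U$ be positive integers with $p\nmid U$. For $K\le j<2K$ put
\[
m_j:=1+jU,\qquad b_j:=\prod_{K\le l<2K,\ l\ne j}\frac{m_l}{m_l-m_j}.
\]
Then $b_j\in\ZZ_p$, and $\rho\equiv\sum_jb_j\tr T^{m_j}\pmod{p^K}$.
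\end{lemma}

\begin{proof}
The polynomial $\prod_{l\ne j}(X-l)/(j-l)$ has degree $K-1$ and takes integer values at $K$ consecutive integers. So it maps $\ZZ$ to $\ZZ$ and, by continuity, $\ZZ_p$ to $\ZZ_p$. Its value at $-1/U$ is $b_j$.

Let $\mathcal O$ be the ring of integers of a finite extension of $\QQ_p$ containing the eigenvalues of $T$. Since $(T^2-T)/p$ has entries in $\ZZ_p$, every eigenvalue $\lambda$ lies in $\mathcal O$ and satisfies $\lambda(\lambda-1)\in p\mathcal O$. One of the two factors is a unit, so $\lambda\in p\mathcal O$ or $\lambda\in1+p\mathcal O$. Reducing the characteristic polynomial, we see that exactly $\rho$ eigenvalues, counted with multiplicity, are of the second kind. Summing over these, define
\[
\Theta(X):=\sum_{\lambda\in1+p\mathcal O}\ \sum_{k=0}^{K-1}\binom Xk(\lambda-1)^k .
\]
Then $\deg\Theta<K$ and $\Theta(0)=\rho$. By the binomial theorem, $\Theta(m)\equiv\tr T^m\pmod{p^K\mathcal O}$ for all integers $m\ge K$. Lagrange interpolation gives $\Theta(0)=\sum_jb_j\Theta(m_j)$. So the stated congruence holds in $\mathcal O$, and hence in $\ZZ_p$.
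\end{proof}

\section{Computational complexity}\label{sec:comp}

In this section we show that height functions are hard to count, and we deduce Theorems \ref{main} and \ref{fixed}.

\begin{defn}
A \emph{tile set} is a non-empty finite set $\Sigma$ with two relations $R_1,R_2\subset\Sigma\times\Sigma$. Let $f_1=(1,0)$ and $f_2=(0,1)$. A \emph{tiling} of $\ZZ/a\times\ZZ/b$ is a map $\tau$ from this group to $\Sigma$ such that $(\tau(x),\tau(x+f_k))\in R_k$ for all $x$ and for $k=1,2$. We denote the number of tilings by $Z(a,b)$.
\end{defn}

The simulation of Turing machines by tilings is classical, and counting versions on square tori are in \cite{JV}. We need coprime sides, so we give a proof. The use of odd and prime periods to force a boundary follows an idea of \cite{GI}.

\begin{lemma}\label{lem:tiling}
For every $f\in\SPo$ there are a tile set and a polynomial $\vartheta$, with $\vartheta(n)\ge n+2$, such that
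\[
Z(a,a+n)=a(a+n)\,f(\lfloor\sqrt n\rfloor)
\]
whenever $n\ge2$ is even and $a>\vartheta(n)$ is prime.
\end{lemma}

\begin{proof}
Take a nondeterministic one-tape machine with $f(\lfloor\sqrt n\rfloor)$ accepting paths on the input $1^n$, all of whose paths halt within $\vartheta(n)-2$ steps. Its head starts on an end marker in square $0$ and never moves to the left of it. The input occupies the squares $1,\dotsc,n$. We give the accepting state one idle instruction for each symbol, while rejecting configurations have no instruction.

Put $b:=a+n$. Then $a$ and $b$ are odd and $a<b<2a$. We decorate the sites of $\ZZ/a\times\ZZ/b$ according to the following rules. A label of a row or column means a label copied at all its sites.
\begin{enumerate}
\item Each column has a label $*$, $0$ or $1$. Going right, $*$ is followed by $0$, $0$ by $1$, and $1$ by $0$ or $*$. The rows are labelled in the same way, going up. Rows with label $*$ are called \emph{initial}.
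\item Some sites are \emph{lit}. In an initial row these are the sites in the $*$-columns. In any other row, $(x,y)$ is lit if and only if $(x-1,y-1)$ is lit.
\item Some rows are \emph{flagged}. In a flagged row the lit sites are exactly those in the $*$-columns. In any other row no site in a $*$-column is lit.
\item Some rows are \emph{late}. An initial row is not late. Any other row is late if and only if it is flagged or the row below it is late. The row below an initial row must be late.
\end{enumerate}

\textbf{Claim:} There are exactly $ab$ such decorations, and each has one initial row and one $*$-column.

\begin{proof}[Proof of the claim]
As $a$ and $b$ are odd, there is an initial row, and the set $X\subset\ZZ/a$ of $*$-columns is non-empty. It is a proper subset by (1). Going up from an initial row, and until the next one, the lit set at height $y$ is $X+y$. By (3) it equals $X$ if the row is flagged, and it is disjoint from $X$ otherwise. Since $a$ is prime, the row is flagged if and only if $a\mid y$. By (4), the next initial row is at distance greater than $a$. As $b<2a$, there is only one initial row. Moreover $X+y$ is disjoint from $X$ for $0<y<a$, so $\abs X=1$. Conversely, each choice of one row and one column extends to exactly one decoration.
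\end{proof}

Put the origin at the crossing of this row and this column. The lit site in the row $b-1$ is in the column $n-1$. So $(n,0)$ can be recognized locally, as the site of the initial row whose lower left neighbour is lit. We now add the computation.
\begin{enumerate}
\setcounter{enumi}{4}
\item Each site carries a tape symbol, and possibly the head, together with its state and an applicable instruction. In the initial row, the site in the $*$-column carries the end marker and the head in the initial state. Any other site of that row has no head. It carries $1$ if its left neighbour carries the end marker, or carries $1$ and is not the site $(n,0)$; otherwise it is blank.
\item The tape symbols, head position and state in a non-initial row result from executing the instruction in the row below it.
\end{enumerate}
The initial row holds the initial configuration on the input $1^n$. Since $b>a>\vartheta(n)$, the head does not wrap around, and the machine halts before the last row. Only accepting paths can be continued to the last row, each in one way. So rules (1)--(6) have $ab\,f(\lfloor\sqrt n\rfloor)$ solutions.

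All the rules can be checked on $3\times3$ squares, and they do not depend on $a$ or $b$. We take for $\Sigma$ the set of admissible $3\times3$ patterns, and for $R_1,R_2$ the relations of agreeing on the overlap after a horizontal or vertical shift. Tilings then correspond bijectively to solutions.
\end{proof}

The conditions on a height function involve only differences. Nevertheless they can express any tile set.

\begin{lemma}\label{lem:height}
For every tile set there are a height system with $h=21$ and elements $e_i=-e_{-i}\in\{0,\pm f_1,\pm f_2\}\times\ZZ/5$, for $i$ horizontal, such that for all $a,b\geq3$
\[
\eta(\ZZ/a\times\ZZ/b\times\ZZ/5)=10q\,Z(a,b).
\]
\end{lemma}

\begin{proof}
Let $\Omega:=\Sigma\times\ZZ/5$ and let $q>10^{\abs\Omega}$ be a prime. Let $\kappa\colon\Omega\to\ZZ/q$ take the values $1,10,\dotsc,10^{\abs\Omega-1}$. There is no non-trivial relation $\sum_\omega n_\omega\kappa(\omega)=0$ with integers $n_\omega$ such that $\sum\abs{n_\omega}\le6$. In particular, the set
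\[
\Delta:=\{\kappa(\omega)-\kappa(\omega')\mid\omega\ne\omega'\}
\]
does not contain $0$, and each of its elements determines the pair $(\omega,\omega')$.

Let $R(0)$ be the equality relation on $\Sigma$, let $R(f_k):=R_k$, and let $R(-f_k)$ be the converse of $R_k$. Let $e_3,e_5,\dotsc,e_{41}$ be the twenty elements of
\[
\cE:=\{0,\pm f_1,\pm f_2\}\times(\ZZ/5\setminus\{0\}).
\]
For $e_i=(e,l)$ in this list we put
\[
D_i:=\{\kappa(\tau',j+l)-\kappa(\tau,j)\mid(\tau,\tau')\in R(e),\ j\in\ZZ/5\}\subset\Delta .
\]
The remaining $e_i$ and $D_i$ are determined by Definition \ref{def:height}.

\textbf{Claim:} Let $Y\subset\ZZ/q$ have at least three elements, and suppose that all differences of distinct elements of $Y$ lie in $\Delta$. Then there is a unique pair $(c,\sigma)\in\ZZ/q\times\{\pm1\}$ with $Y\subset c+\sigma\kappa(\Omega)$.

\begin{proof}[Proof of the claim]
Fix $y_0\in Y$, and write $y-y_0=\kappa(\omega_y)-\kappa(\omega'_y)$ for the other elements $y$ of $Y$. For two distinct such elements $y,z$ we have $y-z\in\Delta$. As there are no short relations, this forces $\omega_y=\omega_z$ or $\omega'_y=\omega'_z$. So the pairs $(\omega_y,\omega'_y)$ are at least two distinct points of $\Omega\times\Omega$, any two of which share a coordinate. Hence either all the $\omega'_y$ are equal or all the $\omega_y$ are equal, but not both.

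An inclusion $Y\subset c+\kappa(\Omega)$ means that all the $\omega_y'$ are equal to one $\omega$ and that $c=y_0-\kappa(\omega)$. An inclusion $Y\subset c-\kappa(\Omega)$ means that all the $\omega_y$ are equal to one $\omega$ and that $c=y_0+\kappa(\omega)$. The claim follows.
\end{proof}

Let $\ph$ be a height function. Fix $x\in\ZZ/a\times\ZZ/b$ and $k\in\{1,2\}$, and consider the sets
\[
\{(x_j,j)\mid j\in\ZZ/5\},\qquad x_j\in\{x,x+f_k\}.
\]
Two points of such a set differ by an element of $\cE$. So $\ph$ takes five distinct values on it, and the Claim gives a pair $(c,\sigma)$. Changing one $x_j$ preserves four of the points, and hence, by uniqueness, the pair $(c,\sigma)$. Thus $\{x\}\times\ZZ/5$ and $\{x+f_k\}\times\ZZ/5$ have the same pair. It follows that there is a unique pair $(c,\sigma)$ such that all the values of $\ph$ lie in $c+\sigma\kappa(\Omega)$.

Suppose that $\sigma=1$, and write $\ph(x,j)=c+\kappa(\tau(x,j),\iota(x,j))$. The conditions defining a height function say that, for all $(e,l)\in\cE$,
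\[
(\tau(x,j),\tau(x+e,j+l))\in R(e),\qquad\iota(x+e,j+l)=\iota(x,j)+l .
\]
They hold if and only if $\tau$ does not depend on $j$ and is a tiling, and $\iota(x,j)-j$ is constant. So there are $5q\,Z(a,b)$ height functions with $\sigma=1$. Finally, replacing $\ph(x,j)$ by $-\ph(-x,-j)$ is an involution on height functions that changes the sign $\sigma$.
\end{proof}

The last ingredient removes the weights. It is a standard count of orbits.

\begin{lemma}\label{lem:unweight}
Let $G$ be a finite abelian group, $\pi$ a prime, and $S\subset G\times\ZZ/\pi$. Let $w(g)$ be the number of elements of $S$ lying over $g\in G$. Then
\[
\per\Circ(G\times\ZZ/\pi,S)\equiv\per\Circ(G,w)\pmod\pi .
\]
\end{lemma}

\begin{proof}
The left hand side counts the permutations of $G\times\ZZ/\pi$ with all displacements in $S$. The translations by $\ZZ/\pi$ act on them by conjugation, with orbits of size $1$ or $\pi$. A permutation is fixed if and only if its displacement at $(g,j)$ depends only on $g$. So the fixed permutations correspond to the maps $s=(s_1,s_2)\colon G\to S$ for which $g\mapsto g+s_1(g)$ is a permutation of $G$. Their number is the right hand side.
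\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fixed}]
Membership in $\SPo$ is clear, and it is enough to prove the hardness statement of Theorem \ref{fixed}.

\textbf{Construction of $S$.} Fix a $\SPo$-complete function $f$. Lemmas \ref{lem:tiling} and \ref{lem:height} give a height system. Fix two primes $p_1\neq p_2$ as in Lemma \ref{lem:integer}. Every positive integer $r$ has a divisor $r'\ge\sqrt r$ prime to $p_1$ or to $p_2$; call that prime $p$. If $r$ is large enough, Lemma \ref{lem:integer} gives a cell over $\ZZ_p$ with row sums $r'$.

The primes $5,q,N$ are distinct and odd. Put $Q:=5qN$, and
\[
\widetilde G:=\Lambda\times(\ZZ^2\times\ZZ/5\times\ZZ)\cong\ZZ/Q\times\ZZ^3 .
\]
In the second factor we take the horizontal $e_i$ of Lemma \ref{lem:height}, the vertical elements $e_{\pm1}=(0,0,\pm1)$, and $e_0=0$. Define
\[
w(\lambda,e):=\frac r{r'}\sum_{i\in I\cup\{0\},\ e_i=e}A_i[0,\lambda].
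\]
By Lemma \ref{lem:integer}(1), $w$ is a function $\widetilde G\to\NN$ with total sum $r$ and with $w(-g)=w(g)$. The group $\widetilde G$ has no element of order two. So we can choose sets of integers $J_g\subset[-r,r]$ with $\abs{J_g}=w(g)$ and $J_{-g}=-J_g$. Let
\[
S:=\{(g,j)\mid g\in\widetilde G,\ j\in J_g\}\subset\ZZ/Q\times\ZZ^4 .
\]
We lift $S$ to $\ZZ^5$ by taking its first coordinates in $(-Q/2,Q/2)$. Then $S=-S$ and $\abs S=r$. All the data chosen so far, including $\nu$ and $\gamma$, are constants of the reduction.

\textbf{The reduction.} We want to compute $f(s)$, and we may assume that $s\ge Qp$. Choose a multiple $n$ of $2Qp$ with $s^2\le n<(s+1)^2$. Choose a prime $a$ with $\vartheta(n)<a\le2\vartheta(n)$, and put $b:=a+n$. As $a>n$, the integers $2,p,Q,a,b$ are pairwise coprime. Let $L:=\ZZ/a\times\ZZ/b\times\ZZ/5$. By Lemmas \ref{lem:tiling} and \ref{lem:height},
\[
\rho:=2^{\abs L}\eta(L)=2^{5ab}\cdot10q\cdot ab\cdot f(s),
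\]
so it is enough to compute $\rho$. Let $K$ be the least integer with $p^K>(2q)^{\abs L}$; then $0\le\rho<p^K$. Put $U:=2Qab$.

Let $m$ be one of the $K$ integers $1+jU$, $K\le j<2K$, and let
\[
G:=\ZZ/Q\times\ZZ/a\times\ZZ/b\times\ZZ/m .
\]
Let $\pi$ run through the first $\abs G$ primes that exceed $2r$ and do not divide $\abs G$. The integers $Q,a,b,m,\pi$ are odd and pairwise coprime, and $S$ injects into $G\times\ZZ/\pi$. By Lemma \ref{lem:unweight}, a call to the oracle at $(Q,a,b,m,\pi)$ gives $\per\Circ(G,w)$ modulo $\pi$. This permanent lies between $0$ and $r^{\abs G}$, so the Chinese remainder theorem determines it. By construction and by Lemma \ref{lem:transfer},
\[
\per\Circ(G,w)=(r/r')^{\abs G}\per A_{L\times\ZZ/m}=(r/r')^{\abs G}(p^{\nu\abs L}\gamma_L)^m\tr T^m .
\]
We thus know the rational numbers $\tr T^m$ for these $K$ values of $m$. Lemma \ref{lem:padic} gives $\rho$ modulo $p^K$, and hence $\rho$.

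The integers $n,a,b,K,m,\abs G,\pi$ are bounded by a polynomial in $s$. So are the number of oracle calls and the number of digits of every number computed. The matrix $T$ itself is never written down. Hence the reduction runs in polynomial time.
\end{proof}

\section{On the dimer problem for cubic lattices}\label{sec:dimer}

We now interpret the results in terms of lattice models.

\begin{defn}
Let $\Gamma\subset\ZZ^k$ be a subgroup of finite index. The \emph{cubic lattice with periods $\Gamma$} is the quotient by $\Gamma$ of the nearest neighbour graph on $\ZZ^k$. A \emph{dimer covering} is a perfect matching of this graph. The \emph{periodic dimer problem in dimension $k$} asks for the number of dimer coverings, given the Hermite normal form of $\Gamma$ in unary.
\end{defn}

For fixed $k$, the length of the input is polynomially related to the number of vertices. In dimension two the graph embeds in a torus, and the problem is solved in polynomial time by the Pfaffian method of Kasteleyn \cite{Ka} and of Temperley and Fisher \cite{TF}; see \cite{Te} for arbitrary graphs on a surface. In high dimension no solution of this efficiency exists, unless all of $\SPo$ is computable in polynomial time.

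\begin{theorem}\label{dimer}
For every fixed $k\ge r_0/2$, the periodic dimer problem in dimension $k$ is $\SPo$-complete. This remains true if $\ZZ^k/\Gamma$ is required to be a cyclic group, and the graph to be simple and bipartite.
\end{theorem}

\begin{proof}
The problem clearly belongs to $\SPo$. Let $d$ be odd and let $S=-S\subset\ZZ/d$ have $2k$ elements. Then $0\notin S$, so $S=\{\pm s_1,\dotsc,\pm s_k\}$. The permanent of $\Circ(\ZZ/d,S)$ counts the perfect matchings of the Cayley graph of $\ZZ/d\times\ZZ/2\cong\ZZ/2d$ with respect to the $2k$ distinct elements $\pm(s_j,1)$. This graph is simple and bipartite.

Let $\Gamma$ be the kernel of the homomorphism $\ZZ^k\to\ZZ/d\times\ZZ/2$ that sends the $j$-th basis vector to $(s_j,1)$. It can be computed in polynomial time. The Cayley graph has $2d/[\ZZ^k:\Gamma]$ connected components, each isomorphic to the cubic lattice with periods $\Gamma$. So the permanent is a known power of the number of dimer coverings, and we conclude by Theorem \ref{main}.
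\end{proof}

\begin{remark}
The period lattices in Theorem \ref{dimer} are in general skew. If we allow another lattice in place of the cubic one, then rectangular periods and three dimensions suffice. Indeed, the function $w$ of Section \ref{sec:comp} defines a bipartite multigraph on two copies of $\ZZ/Q\times\ZZ^3$. Replacing each edge by a path of length three makes it simple, and does not change the number of perfect matchings of its quotients. The reduction uses only the numbers $\per\Circ(G,w)$. So, for this fixed $\ZZ^3$-periodic graph, counting dimer coverings with periods $a,b,m$ is $\SPo$-complete.
\end{remark}

\end{document}
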